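\documentclass[onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\Ds}{{D\hskip -.25truecm \slash}\,}
\begin{document}
\title{\Large \bf All Type N Vacua of Three-Dimensional $f(R_{\mu\nu})$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We find the algebraic type N vacua of every three-dimensional theory whose Lagrangian is a smooth function of the invariants of the Ricci tensor, with or without a gravitational Chern-Simons term. We assume neither a constant scalar curvature nor a geodesic null direction. The Klein-Gordon type reduction, known for Born-Infeld new massive gravity (BI-NMG), turns out to capture all type N solutions unless the Lagrangian obeys certain explicit conditions. Apart from a trivially degenerate case, the exceptional theories possess exactly four further families, all with nonconstant scalar curvature: two Kundt families, an expanding family and a non-geodesic family. We give the metrics and the necessary and sufficient conditions for their existence. The massless limit of BI-NMG is one of the exceptional theories.

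\end{abstract}

\maketitle

\section{Introduction}

Gravity in three dimensions acquires local dynamics when higher-derivative terms are added to the Einstein-Hilbert action. The basic examples are topologically massive gravity (TMG) \cite{djt} and {\it new massive gravity} (NMG) \cite{bht}. Holographic arguments led to extensions of NMG of any finite order in the curvature \cite{sinha,paulos}, and a Born-Infeld action (BI-NMG) contains corrections of all orders \cite{gst0}. Each of these models has a Lagrangian built algebraically from the Ricci tensor, possibly with a Chern-Simons term. It is therefore natural to ask which exact solutions the whole class admits.

Much is known for spacetimes of algebraic type N, whose traceless Ricci tensor is the square of a null vector up to a factor. Such solutions of TMG belong to the Kundt class \cite{cps,ah2,nt}, and the AdS pp-waves of NMG were found in \cite{agh}. Ahmedov and Aliev wrote the NMG equations in terms of the first-order operator of TMG \cite{ah1} and obtained the general type N solution of NMG \cite{ah2}. They then showed that on type N spacetimes BI-NMG and its truncations reduce to a Klein-Gordon type equation, accompanied by a constraint that fixes the scalar curvature $R$ \cite{ah3}. G\"urses, \c{S}i\c{s}man and Tekin obtained the same reduction for all $f(R_{\mu\nu})$ theories by {\it assuming} that $R$ is constant \cite{gst1}. They remarked that without this assumption one needs the explicit action in order to proceed. Later work carried the Kundt waves of constant $R$ over to theories with derivatives of the curvature \cite{gst2,kmpp}, and added null sources to TMG and NMG \cite{kk}.

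These results leave open which type N vacua a general $f(R_{\mu\nu})$ theory has. In TMG, NMG and BI-NMG the trace of the field equations is algebraic on type N spacetimes. In a general theory it is a wave equation for $R$. Moreover, once $R$ varies, the Bianchi identity no longer forces the null direction to be geodesic.

In this Letter we solve this problem without specifying the Lagrangian. In Sec.~II we express the type N field equations through two functions of $R$. In Sec.~III we project them onto a semi-null triad. In Sec.~IV we integrate them for a geodesic null direction, and in Sec.~V for a non-geodesic one. In Sec.~VI we state the resulting classification and apply it to the extensions of NMG. The family with constant $R$ is that of the works cited above. What is new is the completeness of the list, the four other families and the criteria for their existence.

\section{Basics of $f(R_{\mu\nu})$ Gravity}

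Let $S_{\mu\nu}=R_{\mu\nu}-\frac13 Rg_{\mu\nu}$, $I={\rm tr}\,S^2$ and $J={\rm tr}\,S^3$. In three dimensions $R$, $I$ and $J$ generate the polynomial invariants of the Ricci tensor \cite{paulos,gst1}. We consider the Lagrangian $\sqrt{-g}\,F(R,I,J)$, with $F$ smooth, together with a Chern-Simons term. The field equations are
\begin{equation}
E_{\mu\nu}+\sigma C_{\mu\nu}=0\,,\qquad
C_{\mu\nu}={\epsilon_\mu}^{\alpha\beta}\nabla_\alpha\left(R_{\beta\nu}-\tfrac14Rg_{\beta\nu}\right),
\label{feq}
\end{equation}
where the constant $\sigma$ may vanish, and
\begin{align}
E_{\mu\nu}&=P_{\beta(\mu}R^\beta_{\ \nu)}-\tfrac12Fg_{\mu\nu}
+\tfrac12\left(\Box P_{\mu\nu}+g_{\mu\nu}\nabla_\alpha\nabla_\beta P^{\alpha\beta}\right)
-\nabla_\beta\nabla_{(\mu}P^\beta_{\ \nu)}\,,\nonumber\\
P_{\mu\nu}&=F_R\,g_{\mu\nu}+2F_I\,S_{\mu\nu}+3F_J\left(S_{\mu\beta}S^\beta_{\ \nu}-\tfrac13Ig_{\mu\nu}\right).
\end{align}
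Both $E_{\mu\nu}$ and $C_{\mu\nu}$ are identically divergence-free.

A spacetime is of type N if
\begin{equation}
S_{\mu\nu}=\phi\, l_\mu l_\nu\,,\qquad l_\mu l^\mu=0\,,\qquad \phi\neq0\,.
\end{equation}
Then $S^2=0$ and $I=J=0$, so that $F$ enters only through the functions
\begin{equation}
f(\lambda)=F(6\lambda,0,0)\,,\qquad b(\lambda)=F_I(6\lambda,0,0)\,,\qquad \lambda=R/6\,.
\label{fb}
\end{equation}
A prime will denote $d/d\lambda$. With $a=f'/6$ we have $P_{\mu\nu}=ag_{\mu\nu}+2bS_{\mu\nu}$.

The Bianchi identity reads $\nabla^\nu S_{\mu\nu}=\nabla_\mu\lambda$, and its contraction with $l^\mu$ gives $l^\mu\nabla_\mu\lambda=0$. Hence $\nabla^\nu(bS_{\mu\nu})=\nabla_\mu h$, where $h'=b$. Commuting derivatives and expressing the Riemann tensor through the Ricci tensor, we find
\begin{equation}
\nabla_\beta\nabla_\mu(bS^\beta_{\ \nu})=\nabla_\mu\nabla_\nu h+3\lambda bS_{\mu\nu}\,.
\end{equation}
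It follows that
\begin{equation}
E_{\mu\nu}=\Box(bS_{\mu\nu})+(a-2\lambda b)S_{\mu\nu}-\nabla_\mu\nabla_\nu(a+2h)
+g_{\mu\nu}\left[\Box(a+h)+2\lambda a-\tfrac12f\right],
\end{equation}
which is a rearrangement of Eq.~(41) of \cite{gst1}. In terms of $\chi=2a+h$ and $\psi=a+2h$, the trace and the traceless part of (\ref{feq}) become
\begin{align}
\Box\chi+\lambda f'-\tfrac32f&=0\,,\label{trace}\\
\Box(bS_{\mu\nu})+(a-2\lambda b)S_{\mu\nu}+\sigma C_{\mu\nu}
&=\nabla_\mu\nabla_\nu\psi-\tfrac13g_{\mu\nu}\Box\psi\,.\label{tless}
\end{align}
If $\sigma=0$ and $f=a=b=0$ at all values taken by $\lambda$, every term of (\ref{feq}) vanishes, and any type N metric is a solution. We call this case {\it degenerate}.

Our analysis is local and metrics are smooth. We work in neighborhoods where each of the finitely many functions on which the argument branches is either identically zero or nowhere zero. Such neighborhoods cover an open dense subset of the type N region. Where $d\lambda\neq0$, the values of $\lambda$ fill an interval, and conditions on $f$ and $b$ refer to this interval. We may then also assume $\lambda\neq0$.

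\section{Dynamics of Type N Spacetimes}

We use a real triad formalism of the standard kind \cite{hmp,ah2}. We complete $l$ to a triad $\{l,n,m\}$ with $l\cdot n=m\cdot m=1$ and all other products zero. Thus $g_{\mu\nu}=2l_{(\mu}n_{\nu)}+m_\mu m_\nu$, and the orientation is given by $m_\mu=\epsilon_{\mu\alpha\beta}l^\alpha n^\beta$. The connection consists of three one-forms,
\begin{gather}
\nabla_\mu l_\nu=A_\mu l_\nu+B_\mu m_\nu\,,\quad
\nabla_\mu n_\nu=-A_\mu n_\nu+\Gamma_\mu m_\nu\,,\quad
\nabla_\mu m_\nu=-\Gamma_\mu l_\nu-B_\mu n_\nu\,,\nonumber\\
A=e\,n+\alpha\, m+\gamma\, l\,,\qquad
B=\kappa\, n+\theta\, m+\tau\, l\,,\qquad
\Gamma=\pi\, n+\zeta\, m+\eta\, l\,.
\end{gather}
The null direction is geodesic if $\kappa=0$, and the spacetime is Kundt if also $\theta=0$. We have $\nabla\cdot l=e+\theta$, $\nabla\cdot m=-\pi-\tau$, $\nabla\cdot n=\zeta-\gamma$, and
\begin{align}
dl&=\kappa\,n\wedge m+e\,n\wedge l+(\alpha-\tau)\,m\wedge l\,,\nonumber\\
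dm&=\theta\,n\wedge m+(\tau-\pi)\,n\wedge l-\zeta\,m\wedge l\,,\label{cartan}\\
dn&=(\alpha+\pi)\,n\wedge m+\gamma\,n\wedge l-\eta\,m\wedge l\,.\nonumber
\end{align}
Equivalently, the derivatives $D=l\cdot\nabla$, $\delta=m\cdot\nabla$ and $\Delta=n\cdot\nabla$ of scalars obey
\begin{align}
[D,\delta]&=-(\alpha+\pi)D-\theta\delta-\kappa\Delta\,,\nonumber\\
[D,\Delta]&=-\gamma D+(\pi-\tau)\delta-e\Delta\,,\label{comm}\\
[\delta,\Delta]&=\eta D+\zeta\delta+(\tau-\alpha)\Delta\,.\nonumber
\end{align}
The Ricci tensor equals $2\lambda g_{\mu\nu}+\phi\,l_\mu l_\nu$ if and only if
\begin{equation}
dB-A\wedge B=\lambda\,m\wedge l\,,\quad
dA+B\wedge\Gamma=\lambda\,n\wedge l\,,\quad
d\Gamma+A\wedge\Gamma=\lambda\,m\wedge n+\phi\,m\wedge l\,.
\end{equation}
The nine components of these equations are
\begin{align}
D\theta-\delta\kappa+\kappa(2\alpha+\pi+\tau)+\theta(\theta-e)&=0\,,\label{r1}\\
D\tau-\Delta\kappa+2\kappa\gamma+\theta(\tau-\pi)&=0\,,\label{r2}\\
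\delta\tau-\Delta\theta-\kappa\eta-\tau^2+\theta(\gamma-\zeta)&=\lambda\,,\label{r3}\\
D\alpha-\delta e+e(\alpha+\pi)+\kappa(\gamma+\zeta)+\theta(\alpha-\pi)&=0\,,\label{r4}\\
D\gamma-\Delta e+2e\gamma+\alpha(\tau-\pi)+\kappa\eta-\tau\pi&=\lambda\,,\label{r5}\\
\delta\gamma-\Delta\alpha+\gamma(\alpha-\tau)-\zeta(\alpha+\tau)+\eta(\theta-e)&=0\,,\label{r6}\\
D\zeta-\delta\pi+\pi^2+\kappa\eta+\zeta(\theta+e)&=-\lambda\,,\label{r7}\\
D\eta-\Delta\pi+2e\eta+\zeta(\tau-\pi)&=0\,,\label{r8}\\
\delta\eta-\Delta\zeta+\eta(2\alpha-\pi-\tau)-\zeta(\zeta+\gamma)&=\phi\,.\label{r9}
\end{align}
The Bianchi identity gives
\begin{equation}
D\lambda=0\,,\qquad \delta\lambda=\kappa\phi\,,\qquad \Delta\lambda=D\phi+(2e+\theta)\phi\,.
\label{bianchi}
\end{equation}

Next, we introduce the traceless tensors $T_2=ll$, $T_1=lm+ml$ and $T_0=2mm-ln-nl$. They satisfy $\nabla T_2=2AT_2+BT_1$ and $\nabla T_1=AT_1+BT_0-2\Gamma T_2$. The Cotton tensor is the symmetrized curl of $S_{\mu\nu}$, and with (\ref{bianchi}) it equals
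\begin{equation}
C=\left[\delta\phi+(2\alpha-\tau)\phi\right]T_2+\left(\theta\phi-\tfrac12\Delta\lambda\right)T_1-\tfrac12\kappa\phi\,T_0\,.
\label{cotton}
\end{equation}
Setting $\Phi=b\phi$, we find that the left-hand side of (\ref{tless}) is $X_0T_0+X_1T_1+X_2T_2$, where
\begin{align}
X_0&=\Phi(2\kappa\tau+\theta^2)-\tfrac12\sigma\kappa\phi\,,\nonumber\\
X_1&=2B\cdot\nabla\Phi+\Phi(\nabla\cdot B+3A\cdot B)+\sigma\left(\theta\phi-\tfrac12\Delta\lambda\right),\label{X}\\
X_2&=\Box\Phi+4A\cdot\nabla\Phi+\Phi(2\nabla\cdot A+4A\cdot A-2B\cdot\Gamma)
+(a-2\lambda b)\phi+\sigma\left[\delta\phi+(2\alpha-\tau)\phi\right].\nonumber
\end{align}
Contracting (\ref{tless}) with $l^\mu l^\nu$ annihilates the left-hand side. The right-hand side gives $-\kappa\,\delta\psi=-\psi'\kappa^2\phi$. Therefore
\begin{equation}
(a'+2b)\,\kappa=0\,.
\label{key}
\end{equation}
Thus, {\it the null direction is geodesic unless $a'+2b$ vanishes on an interval}.

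\section{Solutions with a Geodesic Null Direction}

Let $\kappa=0$. Then $l\wedge dl=0$ and we can scale $l$ so that $l=du$. This gives $e=0$, $\alpha=\tau$ and $\nabla\nabla u=\gamma T_2+\tau T_1+\theta\,mm$. By (\ref{bianchi}), $\lambda$ depends on $u$ alone. With a dot denoting $d/du$, equations (\ref{r1}) and (\ref{bianchi}) read
\begin{equation}
D\theta=-\theta^2\,,\qquad D\phi+\theta\phi=\dot\lambda\,.
\label{ray}
\end{equation}
Since $mm=\frac13(T_0+g)$, the field equations are equivalent to
\begin{equation}
X_0=\tfrac13\theta\dot\psi\,,\qquad X_1=\tau\dot\psi\,,\qquad X_2=\ddot\psi+\gamma\dot\psi\,,\qquad
\theta\dot\chi+\lambda f'-\tfrac32f=0\,.
\label{geo}
\end{equation}

{\it Kundt spacetimes.} Suppose that $\theta=0$. By (\ref{cartan}), $m$ is closed on the surfaces of constant $u$, so a null rotation about $l$ makes $m=d\rho$. Then $\pi=\tau$ and $\zeta=0$, while (\ref{r2}) and (\ref{r3}) give $D\tau=0$ and $\tau_\rho=\tau^2+\lambda$. Hence $\tau=-y_\rho/y$, where $y(u,\rho)>0$ satisfies
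\begin{equation}
y_{\rho\rho}+\lambda y=0\,,\qquad k(u)\equiv y_\rho^2+\lambda y^2\,.
\label{y}
\end{equation}
The form $n/y^2$ is also closed on the surfaces of constant $u$. Thus $n=y^2(dv+Kdu)$, and (\ref{cartan}) yields $\gamma=K_v-2y_u/y$ and $\eta=-y^2K_\rho$.

Equations (\ref{r5}) and (\ref{r6}) now give $K_{vv}=k$ and $K_{v\rho}=(\ln y)_{u\rho}$, so that $K_v=kv+y_u/y+j(u)$. The function $j$ is removed by the rescaling $y\to sy$, $v\to v/s^2$ with $\dot s/s=-j$. We arrive at
\begin{equation}
ds^2=d\rho^2+2y^2du\,dv+\left[k\,y^2v^2+2yy_u\,v+2y\,Z(u,\rho)\right]du^2\,,
\label{kundt}
\end{equation}
with $\gamma=kv-y_u/y$. For any $Z$ this metric satisfies (\ref{r1})--(\ref{r8}), and (\ref{r9}) gives
\begin{equation}
\phi=yw\,,\qquad w=\dot\lambda\,y\,v-(\partial_\rho^2+\lambda)Z\,.
\label{w}
\end{equation}

The first of equations (\ref{geo}) is now trivial. To evaluate the others we use $D\Phi=b\dot\lambda$ and $(\partial_\rho+\tau)\phi=yw_\rho$, together with
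\begin{gather}
\nabla\cdot B=A\cdot B=0\,,\qquad \nabla\cdot A=2\lambda\,,\qquad A\cdot A=B\cdot\Gamma=\tau^2\,,\nonumber\\
\Box\Phi=2\frac{d}{du}(b\dot\lambda)-2\gamma b\dot\lambda+\Phi_{\rho\rho}-2\tau\Phi_\rho\,.
\end{gather}
The field equations take the form
\begin{gather}
\lambda f'=\tfrac32f\,,\qquad \dot\lambda\,(2a'\tau+\sigma)=0\,,\label{k1}\\
y\left[b\,\partial_\rho^2+\sigma\partial_\rho+a+\lambda b\right]w=\ddot a+\gamma\dot a\,.\label{k2}
\end{gather}

For constant $\lambda$, they require that $\lambda$ be a root of $\lambda f'=\frac32f$ and that
\begin{equation}
(\partial_\rho^2+\lambda)\left(b\,\partial_\rho^2+\sigma\partial_\rho+a+\lambda b\right)Z=0\,.
\label{Z1}
\end{equation}
The TMG operator $\Ds$ of \cite{ah1} is minus the symmetrized curl, so it acts on $w$ as $-\partial_\rho$. Equation (\ref{Z1}) is therefore the Klein-Gordon type equation
\begin{equation}
\left(b\,\Ds^2-\sigma\Ds+a+\lambda b\right)S_{\mu\nu}=0\,.
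\label{kg}
\end{equation}

For $\dot\lambda\neq0$, the first of equations (\ref{k1}) holds on an interval, so that
\begin{equation}
f=c\,|\lambda|^{3/2}\,,\qquad f=4\lambda a\,,\qquad a=2\lambda a'\,,
\label{scale}
\end{equation}
with $c$ constant. If $c=0$, then (\ref{k1}) gives $\sigma=0$. Outside the degenerate case $b\neq0$, and (\ref{k2}) reduces to
\begin{equation}
(\partial_\rho^2+\lambda)^2Z=0\,.
\label{Z2}
\end{equation}

If $c\neq0$, then $a'\neq0$, and $\nu\equiv-\tau=\sigma/2a'$ depends on $u$ alone. From $\tau_\rho=\tau^2+\lambda$ we get $\lambda=-\nu^2$, so that $\sigma\neq0$. Equation (\ref{scale}) then gives
\begin{equation}
a=-\sigma\nu\,,\qquad f=4\sigma\nu^3\,.
\label{chiral}
\end{equation}
Here $y=y_0(u)e^{\nu\rho}$ and $k=0$. The change $du\to y_0du$, $v\to y_0v$ sets $y_0=1$. The operator in (\ref{k2}) factorizes as $(\partial_\rho-\nu)(b\,\partial_\rho+b\nu+\sigma)$ and annihilates the part of $w$ linear in $v$. We are left with
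\begin{equation}
(\partial_\rho-\nu)^2(\partial_\rho+\nu)\left(b\,\partial_\rho+b\nu+\sigma\right)Z
=\sigma\left(\ddot\nu-\dot\nu^2\rho\right)e^{-\nu\rho}\,.
\label{Z3}
\end{equation}
In both cases $\lambda(u)$ is a free function. The coefficients on the left of (\ref{Z1}), (\ref{Z2}) and (\ref{Z3}) do not depend on $\rho$. The general $Z$ is thus a sum of exponentials times polynomials in $\rho$, with integration constants that are arbitrary functions of $u$.

{\it Expanding spacetimes.} Suppose now that $\theta\neq0$. A null rotation about $l$ sets $\tau=0$, and then (\ref{r2}) gives $\pi=0$. The first two of equations (\ref{geo}) become
\begin{equation}
3b\,\theta\phi=\dot\psi\,,\qquad
2\theta\,\delta\Phi+\Phi\,\delta\theta+\sigma\left(\theta\phi-\tfrac12\dot\lambda\right)=0\,.
\label{e1}
\end{equation}
If $b=\sigma=0$, then $\dot a=0$, and the last two of equations (\ref{geo}) give $a=f=0$. This is the degenerate case. Otherwise we have
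\begin{equation}
\theta\phi=\tfrac12\dot\lambda\,.
\label{e2}
\end{equation}
Indeed, for $b\neq0$ the first of equations (\ref{e1}) gives $D(\theta\phi)=0$, which together with (\ref{ray}) implies (\ref{e2}). For $b=0$ and $\sigma\neq0$, (\ref{e2}) is the second of equations (\ref{e1}).

In particular, $\dot\lambda\neq0$. For NMG this recovers the Kundt property proved in \cite{ah2}. Inserting (\ref{e2}) into (\ref{e1}), we find $\psi'=\frac32b$, that is,
\begin{equation}
b=-2a'\,.
\label{e3}
\end{equation}
Hence $\chi'=0$, and the trace equation again yields (\ref{scale}). We also have $\delta\theta=0$. For $b\neq0$ this follows from (\ref{e1}), because $\delta(\theta\Phi)=0$. For $b=0$ we have $c=0$, and it follows from $X_2=\sigma\,\delta\phi=0$.

Let $r=1/\theta$. Since $Dr=1$ and $\delta r=0$, we have $n=dr+Hdu$ for some $H$. Equation (\ref{cartan}) gives $d(m/r)=(\zeta+H/r)\,l\wedge m/r$. Consequently $m=r(dx-\xi\,du)$ with $\xi=\xi(u,x)$, and
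\begin{equation}
\zeta=\xi_x-H/r\,,\qquad \gamma=H_r\,,\qquad \eta=-H_x/r\,.
\end{equation}
Equation (\ref{r7}) gives $H_r=\lambda r+\xi_x$, so that $2H=\lambda r^2+2r\xi_x-k$. Equation (\ref{r6}) gives $k=k(u)$. The metric is
\begin{equation}
ds^2=2\,du\,dr+\left[\lambda(u)\,r^2+2r\,\xi_x-k(u)\right]du^2+r^2(dx-\xi\,du)^2\,.
\label{rt}
\end{equation}
It satisfies (\ref{r1})--(\ref{r8}), while (\ref{r9}) gives $\phi=\frac12\dot\lambda r-(\xi_{xxx}+k\xi_x+\frac12\dot k)/r$. Condition (\ref{e2}) is therefore
\begin{equation}
\xi_{xxx}+k\,\xi_x+\tfrac12\dot k=0\,.
\label{xi}
\end{equation}
By (\ref{cotton}), these spacetimes are conformally flat.

It remains to check the equation for $X_2$. We have $\Phi=\frac13r\dot\psi$, $A\cdot A=0$ and
\begin{equation}
\Box r=2\zeta-2\gamma-\xi_x\,,\qquad \nabla\cdot A=\lambda+\gamma/r\,,\qquad B\cdot\Gamma=\zeta/r\,.
\end{equation}
Substitution gives $X_2-\ddot\psi-\gamma\dot\psi=(a+\lambda b)\phi$, which vanishes by (\ref{scale}) and (\ref{e3}). Thus, {\it conditions (\ref{scale}) and (\ref{e3}) are necessary and sufficient for nondegenerate expanding solutions, and $\lambda(u)$ is then arbitrary}. For constant $\lambda$, equations (\ref{rt}) and (\ref{xi}) describe a space of constant curvature in the Robinson-Trautman coordinates of \cite{psm}.

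\section{Solutions with a Non-Geodesic Null Direction}

Let $\kappa\neq0$. Then $d\lambda\neq0$ by (\ref{bianchi}), and (\ref{key}) gives $a'=-2b$. Hence $\psi$ is constant and $X_0=X_1=X_2=0$. If $b=0$, the equations $X_0=0$, $X_2=0$ and (\ref{trace}) give $\sigma=0$, $a=0$ and $f=0$ in turn. We therefore assume $b\neq0$.

We fix the triad by a boost, making $\Phi=\pm1$, and by a null rotation about $l$, making $\theta=0$. The equation $X_0=0$ gives
\begin{equation}
\tau=\frac{\sigma}{4b}\,.
\label{tau}
\end{equation}
Since $\phi=\pm1/b$ is a function of $\lambda$, we can define $p(\lambda)$ by $dp=d\lambda/\phi$. We regard $\lambda$, $\tau$ and $L\equiv\tau^2+\lambda$ as functions of $p$. The Bianchi identity becomes
\begin{equation}
Dp=0\,,\qquad \delta p=\kappa\,,\qquad \Delta p=2e\,.
\label{dp}
\end{equation}
The equation $X_1=0$ reads $\nabla\cdot B+3A\cdot B=4\tau e$, that is, $\Delta\kappa+\kappa(\zeta+2\gamma)=0$. We introduce
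\begin{equation}
\omega=\pi-\tau\,,\qquad V=2\alpha+\omega\,,\qquad z=eV-\kappa\gamma\,.
\end{equation}
Equations (\ref{r1})--(\ref{r3}) then give
\begin{equation}
\delta\kappa=\kappa(V+2\tau)\,,\qquad \Delta\kappa=2\kappa\gamma\,,\qquad
\kappa\eta=\kappa\tau_p-L\,,\qquad \zeta=-4\gamma\,.
\label{n1}
\end{equation}
Applying the commutators (\ref{comm}) to $p$, we obtain
\begin{equation}
D\kappa=-2e\kappa\,,\qquad De=\tfrac12\kappa\omega-e^2\,,\qquad \delta e=e(\tau-\alpha)-\kappa\gamma\,.
\label{n2}
\end{equation}
With these relations, $\Box p=\nabla\cdot(\kappa m+2el)=\kappa V$. On the other hand, $\chi'=-3b$, so $\chi$ is an affine function of $p$. The trace equation (\ref{trace}) therefore says that $\Box p$ is a function $U(p)$. Thus $V=U/\kappa$, and
\begin{equation}
DV=2eV\,,\qquad \delta V=U_p-V(V+2\tau)\,,\qquad \delta\kappa=U+2\kappa\tau\,.
\label{n3}
\end{equation}

We now compute the three derivatives of $\omega$. Equation (\ref{r4}) gives
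\begin{equation}
D\alpha=\kappa\gamma-z\,,\qquad D\omega=DV-2D\alpha=4z\,.
\label{n4}
\end{equation}
The commutator $[D,\Delta]\kappa$ yields $D\gamma+\Delta e=\frac12\omega(V+2\tau)$. Adding (\ref{r5}), we find
\begin{equation}
2(D\gamma+e\gamma)=\omega\left(\tfrac12V+\alpha+\tau\right)+\tau\pi+\lambda-\kappa\eta\,.
\end{equation}
We insert this into (\ref{r7}), and we insert $D\eta=-2eL/\kappa$ into (\ref{r8}). The results are
\begin{equation}
\delta\omega=-2\omega(2\alpha+\tau)+2\kappa\tau_p-4L\,,\qquad
\kappa\,\Delta\omega=4\kappa\gamma\omega-4eL\,.
\label{n5}
\end{equation}
We also need $\delta z$. The commutator $[\delta,\Delta]\kappa$ and equations (\ref{n2}), (\ref{n3}) give, respectively,
\begin{align}
\delta(\kappa\gamma)&=eU_p+e(\kappa\tau_p+L)-\kappa\gamma(2V+\alpha+\tau)\,,\nonumber\\
\delta(eV)&=eU_p-\kappa\gamma V-eV(V+\alpha+\tau)\,.
\end{align}
The function $U$, which carries the dependence on $f$, drops out of the difference:
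\begin{equation}
\delta z=-(V+\alpha+\tau)z-e(\kappa\tau_p+L)\,.
\label{n6}
\end{equation}

The decisive step is the commutator $[D,\delta]\omega$. From (\ref{n2}) and (\ref{n4})--(\ref{n6}),
\begin{align}
D\delta\omega&=-8z(2\alpha+\tau)-4\omega(\kappa\gamma-z)-4e\kappa\tau_p\,,\nonumber\\
\delta D\omega&=-4z(3\alpha+\omega+\tau)-4e(\kappa\tau_p+L)\,,\\
(\alpha+\pi)D\omega+\kappa\Delta\omega&=4z(\alpha+\omega+\tau)+4\kappa\gamma\omega-4eL\,.\nonumber
\end{align}
By (\ref{comm}), the first line minus the second plus the third must vanish. This combination equals $12\,\omega z=3\,\omega D\omega$. Hence $D\omega=0$, that is, $z=0$.

Equation (\ref{n6}) now gives $e(\kappa\tau_p+L)=0$. Suppose that $e\neq0$ on an open set. Applying $D$ to $\kappa\tau_p+L=0$, we get $\tau_p=0$ and then $L=0$. This makes $\lambda=-\tau^2$ constant, a contradiction. Therefore $e=0$. It follows from (\ref{n2}) that $\omega=\gamma=0$, so that $\zeta=0$, and (\ref{n5}) reduces to
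\begin{equation}
\delta\tau=2(\tau^2+\lambda)\,.
\label{n7}
\end{equation}
If $\tau$ were constant, $\lambda$ would again be constant. So $\tau'\neq0$, and (\ref{tau}) shows that $\sigma\neq0$. We conclude that {\it without a Chern-Simons term, the null direction of every nondegenerate type N vacuum is geodesic}.

For $\sigma\neq0$ the integration can be completed. We have $dm=0$, so $m=d\rho$. Both $p$ and $\kappa$ are annihilated by $D$ and $\Delta$, and so they depend on $\rho$ alone. A $\rho$-dependent boost sets $\kappa=\pm1$, at the cost of the normalization of $\Phi$. Then (\ref{r1}), (\ref{r3}) and (\ref{n7}) give $\alpha=-\tau$ and $\eta=\frac12\kappa\tau_\rho$, and (\ref{cartan}) becomes
\begin{equation}
dl=-d\rho\wedge(2\tau l+\kappa n)\,,\qquad dn=-\eta\,d\rho\wedge l\,.
\end{equation}
Multiplying the pair $(l,n)$ by the inverse of a fundamental matrix of this linear system, we obtain two closed forms $dt$ and $dx$. Thus
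\begin{equation}
ds^2=d\rho^2-2\kappa\,l\,(l_\rho+2\tau l)\,,\qquad l=l_1(\rho)\,dt+l_2(\rho)\,dx\,,
\label{ng}
\end{equation}
where $l_1$ and $l_2$ are independent solutions of
\begin{equation}
l_{\rho\rho}+2\tau\,l_\rho+\tfrac32\tau_\rho\,l=0\,.
\label{lode}
\end{equation}
For any $\tau(\rho)$, this metric satisfies (\ref{r1})--(\ref{r9}) with $\lambda=\frac12\tau_\rho-\tau^2$ and $\phi=\kappa\lambda_\rho$.

By (\ref{tau}) and (\ref{n7}), the theory fixes the dependence on $\rho$ through
\begin{equation}
b=-\frac{f''}{12}\,,\qquad \tau=-\frac{3\sigma}{f''}\,,\qquad
\frac{d\lambda}{d\rho}=Y(\lambda)\equiv\frac{2(\tau^2+\lambda)}{\tau'}\neq0\,.
\label{Y}
\end{equation}
Since $\chi'=\frac32a'$ and $\Box a=a_{\rho\rho}-2\tau a_\rho$, the trace equation becomes a condition on the Lagrangian,
\begin{equation}
Y\,(Yf'')'+6\sigma Y+4\lambda f'-6f=0\,.
\label{fode}
\end{equation}
Conversely, suppose that (\ref{Y}) and (\ref{fode}) hold. Then $\psi$ is constant, the trace equation holds, and $X_0=X_1=0$ by inspection. Thus $E_{\mu\nu}+\sigma C_{\mu\nu}=X_2\,l_\mu l_\nu$. The divergence of this tensor vanishes identically, and its component along $m$ is $\kappa X_2$. Hence $X_2=0$, and (\ref{ng}) is a solution.

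Equation (\ref{fode}) is of fourth order in $f$, and it is regular wherever $f''$, $f'''$ and $\tau^2+\lambda$ are nonzero. For each $\sigma\neq0$ it has a four-parameter family of local analytic solutions. The initial data can be posed at $\lambda=0$ with $f'(0)=6$, so some of these theories contain the usual Einstein term.

An elementary example comes from $\tau=-1/\rho$ with $\rho>0$, for which $l_{1,2}=\rho^{(3\pm\sqrt3)/2}$. The theory
\begin{equation}
F=\sigma\left[(-R/3)^{3/2}-\tfrac14(-R/3)^{-1/2}\,S_{\mu\nu}S^{\mu\nu}\right]
\end{equation}
with Chern-Simons coupling $\sigma$ admits the vacuum
\begin{equation}
ds^2=d\rho^2-\kappa\left[(\sqrt3-1)\rho^{2+\sqrt3}dt^2-2\rho^2dt\,dx-(\sqrt3+1)\rho^{2-\sqrt3}dx^2\right],
\qquad R=-\frac{3}{\rho^2}\,.
\end{equation}
As a direct check, the five terms of $X_2$ in (\ref{X}) equal $2$, $-8$, $3$, $3$ and $0$ in units of $\Phi/\rho^2$.

\section{Solutions to the Extensions of NMG}

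The cases treated in Secs.~IV and V are exhaustive, and in each of them we have imposed all the field equations. We have thus proved the following classification, in which $f$ and $b$ are defined by (\ref{fb}) and the orientation is that of the triad.

\medskip
{\it Near every point of an open dense subset, a type N solution of (\ref{feq}) is either degenerate or belongs to one of five families:}

{\it (i) the Kundt metrics (\ref{kundt}), (\ref{Z1}), where $\lambda$ is a constant root of $\lambda f'=\frac32f$;}

{\it (ii) the Kundt metrics (\ref{kundt}), (\ref{Z2}) with arbitrary $\lambda(u)$, which require $f=0$ and $\sigma=0$;}

{\it (iii) the Kundt metrics (\ref{kundt}), (\ref{Z3}) with $y=e^{\nu\rho}$ and arbitrary $\lambda=-\nu(u)^2$, which require $f=4\sigma\nu^3$ and $\sigma\neq0$;}

{\it (iv) the expanding metrics (\ref{rt}), (\ref{xi}) with arbitrary $\lambda(u)$, which require $f=c|\lambda|^{3/2}$ for a constant $c$, possibly zero, and $b=-f''/3$;}

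{\it (v) the non-geodesic metrics (\ref{ng}), (\ref{lode}), which require $\sigma\neq0$, (\ref{Y}) and (\ref{fode}).}

{\it In (ii)--(v) the scalar curvature is not constant, and the conditions on the theory hold on the range of $\lambda$. Conversely, under the stated conditions each of these metrics is a solution, and it is of type N wherever $\phi\neq0$.}
\medskip

Two general consequences follow. First, {\it if $\sigma=0$ and there is no interval on which $f=c|\lambda|^{3/2}$, every connected type N vacuum has constant $R$}. For such theories the assumption made in \cite{gst1} loses no solutions.

Second, {\it if $F$ is a polynomial with $f\not\equiv0$, every connected type N vacuum has constant $R$, for any $\sigma$}. Indeed, $\lambda f'-\frac32f$ is then a nonzero polynomial. This excludes (ii)--(iv), as well as degenerate solutions with varying $R$. Family (v) needs $\tau'\neq0$, so $f$ must have degree $d\geq3$, and (\ref{fode}) becomes an identity between rational functions. For large $\lambda$ the function $Y$ grows exactly as $\lambda^d$. The first term of (\ref{fode}) then grows exactly as $\lambda^{3d-3}$, whereas the others are $O(\lambda^d)$. This is impossible.

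We now turn to BI-NMG, for which $F=4m^2\big[\sqrt{\det(\delta^\mu_\nu-G^\mu_\nu/m^2)}-1\big]-2\Lambda$. With $q=1+\lambda/m^2>0$, the determinant equals $q^3-qI/2m^4-J/3m^6$. Hence
\begin{equation}
a=\sqrt q\,,\qquad b=-\frac{1}{m^2\sqrt q}\,,\qquad
\lambda f'-\tfrac32f=6m^2(1-\sqrt q)+3\Lambda\,.
\end{equation}
Neither $b$ nor $a'+2b$ vanishes, and the last expression has at most one root. Only family (i) occurs, and it is governed by
\begin{equation}
\sqrt q=1+\frac{\Lambda}{2m^2}\,,\qquad
\left(\Ds^2+\sigma m^2\sqrt q\,\Ds-m^2\right)S_{\mu\nu}=0\,.
\end{equation}
For $\sigma=0$ this is the main result of \cite{ah3}. For $\sigma\neq0$ it gives all type N vacua of the Born-Infeld-Chern-Simons model, whose AdS waves were studied in \cite{ans}.

For the truncation of BI-NMG at order $N\geq2$ in the curvature, we have $m^2b=-(q^{-1/2})_{N-2}$ and $a+\lambda b=(q^{-1/2})_{N-1}$. The subscripts denote Taylor polynomials in $\lambda/m^2$. Two consecutive such polynomials have no common zero, so the degenerate case never arises. By the second consequence above, family (i) is complete for every $N$ and $\sigma$. For $\sigma=0$ and $b\neq0$, equation (\ref{kg}) reproduces the mass parameter found in \cite{ah3}.

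The picture changes in the massless limit. After an overall rescaling, the Lagrangian of BI-NMG tends to
\begin{equation}
F=\sqrt{|\det G^\mu_{\ \nu}|}=\left|\lambda^3-\tfrac12\lambda I-\tfrac13J\right|^{1/2}.
\end{equation}
Here $f=|\lambda|^{3/2}$ and $b=-f/4\lambda^2=-f''/3$, which are exactly the conditions for family (iv). Thus, {\it massless BI-NMG has expanding type N vacua whose scalar curvature is an arbitrary nonvanishing function of $u$}. The simplest of them is
\begin{equation}
ds^2=2\,du\,dr+\left[\lambda(u)\,r^2-k\right]du^2+r^2dx^2\,,\qquad k={\rm const}\,.
\end{equation}
At $\sigma=\pm\frac14$ the same theory also admits family (iii). Finally, family (ii) is realized by the quadratic theory $F=S_{\mu\nu}S^{\mu\nu}$.

\section{Conclusion}

We have classified the type N vacua of three-dimensional $f(R_{\mu\nu})$ gravity with an arbitrary Chern-Simons coupling. The answer depends on the Lagrangian only through the two functions $f$ and $b$. For BI-NMG, for all its truncations and for every polynomial theory with an Einstein term, the scalar curvature is necessarily constant. Outside the degenerate case, the solutions are then Kundt waves obeying a Klein-Gordon type equation.

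The scalar curvature can vary in only two ways. It can be a free function of retarded time, which requires the scale-invariant form $f=c|\lambda|^{3/2}$ and gives two Kundt families and an expanding one. It can also vary in a spacelike direction, which makes the null congruence non-geodesic. Apart from the degenerate case, this requires a Chern-Simons term and a Lagrangian obeying (\ref{fode}), and the metric then has two commuting Killing vectors.

The classification is local, and it does not address how the families may join across the complement of the open dense set. It also does not cover Lagrangians containing derivatives of the curvature. The Kundt waves of constant $R$ survive in such theories \cite{gst2,kmpp}, and it would be interesting to know whether the list of exceptions remains equally short.

\end{document}
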